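\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Sm}{\mathcal{S}}
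\newcommand{\Tm}{\mathcal{T}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title[Observables for channels of bounded Kraus rank]{The number of observables needed for quantum channels of bounded Kraus rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A list of observables is said to identify a class of quantum channels if no two
channels in the class have the same expectation values. Gutoski and Johnston
asked for the least number of observables which identify the channels on a
$d$-level system with at most $q$ Kraus operators, and they showed that about
$4qd^2$ suffice. We prove that this number is
$4q(d^2-q)-3d^2+O(d+q\log d)$, uniformly for $q\le d^2/2$. The upper bound comes
from a degeneration of the secant cone and the lower bound from equivariant
$K$-theory. We also show that $(4q-2)d^2+2d$ observables identify such a channel
among all channels.
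\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Throughout, $d\ge 2$ and $q$ are integers with $1\le q\le d^2/2$, and a
\emph{channel} is a completely positive trace-preserving linear map from the
algebra $M_d$ of complex $d\times d$ matrices to itself.

\begin{definition}[{see \cite[Sections~2 and 3]{GJ14}}]
An \emph{(interactive) observable} is a real linear functional on the space of
Hermiticity-preserving linear maps $M_d\to M_d$. Let
$\mathcal A\subseteq\mathcal B$ be sets of channels. A list of observables
\emph{identifies $\mathcal A$ among $\mathcal B$} if for any
$\Phi\in\mathcal A$ and $\Psi\in\mathcal B\setminus\{\Phi\}$ one of them takes
different values on $\Phi$ and $\Psi$.
\end{definition}

Up to a scalar, every such functional is the expectation value of an experiment
with two outcomes which uses the channel once (see \cite[Section~2]{GJ14}).
Without prior information, $d^4-d^2$ observables are needed.

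Any channel has the form $\Phi(\rho)=\sum_i K_i\rho K_i^*$, and the least
possible number of summands is its \emph{Kraus rank}. We write $\Cm_q$ for the
set of channels of Kraus rank at most $q$, so that $\Cm_1$ consists of the
unitary channels. We write $m_q(d)$ for the least number of observables which
identify $\Cm_q$ among $\Cm_q$, and $m^{\mathrm{all}}_q(d)$ for the least number
which identify $\Cm_q$ among all channels.

Gutoski and Johnston posed the problem of determining these numbers in
\cite{GJ14}. Bounds with an additional logarithmic factor were available from
compressed sensing (see \cite{FGLE12}), and for fixed $q$ the constructions in
\cite[Section~4]{GJ14} give
\begin{align*}
m_q(d)\le 4qd^2+O(d) &&\text{and}&& m^{\mathrm{all}}_q(d)\le(4q+1)d^2+O(d).
\end{align*}
The set $\Cm_q$ has dimension $(2q-1)d^2-q^2$. The general dimension estimates of
Heinosaari, Mazzarella, and Wolf \cite{HMW13} therefore yield
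\begin{align}
\label{eq:old}
(2q-1)d^2-q^2\le m_q(d)\le(4q-2)d^2-2q^2+1.
\end{align}
For quantum states of bounded rank, the corresponding gap has been closed to
leading order by means of non-immersion theorems (see \cite{HMW13,KVW15}). The
number of repetitions needed to reach a given accuracy is a different resource
(see, for instance, \cite{MB25}), which we do not consider.

Our main result determines $m_q(d)$ up to a small error. It shows that for fixed
$q\ge2$ neither side of \eqref{eq:old} has the right leading coefficient. We set
\begin{align*}
\mu_q(d)\coloneqq(4q-3)d^2-(2q-1)^2.
\end{align*}

\begin{theorem}
\label{th:main}
We have
\begin{align*}
\mu_q(d)-4q\log_2d\le m_q(d)\le\mu_q(d)+4d.
\end{align*}
\end{theorem}

For identification among all channels, we obtain the following bounds. We call a
list $L$ of observables \emph{stable for $\Cm_q$} if there is a constant $C$
with $\|\Psi-\Phi\|\le C\|L(\Psi)-L(\Phi)\|$ for all $\Phi\in\Cm_q$ and all
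channels $\Psi$. Such a list identifies $\Cm_q$ among all channels.

\begin{theorem}
\label{th:all}
There exists a list of at most $(4q-2)d^2+2d$ observables which is stable for
$\Cm_q$. For $q=1$, there exists such a list of $d^2+4d-5$ observables.
\end{theorem}

\begin{cor}
\label{cor}
For fixed $q$, we have $m_q(d)=(4q-3)d^2+O(d)$ and
$m_q(d)\le m^{\mathrm{all}}_q(d)\le m_q(d)+d^2+O(d)$.
\end{cor}

In the case $q=1$, the leading term $d^2$ is implicit in earlier work. Reich,
Gualdi, and Koch \cite{RGK13} showed that the images of one mixed and one pure
state determine a unitary channel, and Baldwin, Kalev, and Deutsch \cite{BKD14}
noted that $d^2+2d-1$ measurement outcomes then suffice for almost all unitary
channels. Only the identity channel fixes both states (see \cite{KI02,MK18}), so
that the $5d-7$ observables for pure states from \cite{CDJ13} lead to
$m^{\mathrm{all}}_1(d)\le d^2+5d-8$. Theorem~\ref{th:all} improves the linear
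term of this bound and adds stability. For $q\ge2$, our results change the
leading terms. We do not determine the leading coefficient of
$m^{\mathrm{all}}_q(d)$ for $q\ge2$; it lies between $4q-3$ and $4q-2$.

\section{Channels and Choi operators}
\label{sec:choi}

In this section, we fix notation and recall how the problem translates into a
condition on the kernel of a linear map. More details can be found in
\cite{Cho75,GJ14}.

We write $E$ for the space $M_d$ with the inner product
$\langle A,B\rangle\coloneqq\tr A^*B$, and we set $N\coloneqq\dim E=d^2$. For
$A,B\in E$, the operator $\kb AB$ on $E$ sends $X$ to $\langle B,X\rangle A$. For
a Hermitian operator $Z$, we denote by $n_+(Z)$ and $n_-(Z)$ the numbers of its
positive and negative eigenvalues. We say that $Z\ge0$ \emph{on} a subspace if
$\langle x,Zx\rangle\ge0$ for all $x$ in this subspace.

The rule $\kb AB^\dagger(X)\coloneqq B^*XA$ extends to a linear bijection
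$Z\mapsto Z^\dagger$ from the operators on $E$ to the linear maps $M_d\to M_d$.
Under this bijection, the space $\Herm(E)$ of Hermitian operators corresponds to
the Hermiticity-preserving maps. The \emph{partial trace} of $Z$ is
$\tau(Z)\coloneqq Z^\dagger(I)$.

\begin{theorem}[{\cite{Cho75}}]
The assignment
\begin{align*}
\Big(\rho\mapsto\sum_iK_i\rho K_i^*\Big)\mapsto J\coloneqq\sum_i\kb{K_i}{K_i}
\end{align*}
is the restriction of a linear isomorphism. It defines a bijection between the
channels and the operators $J\ge0$ on $E$ with $\tau(J)=I$, under which the Kraus
rank is $\rk J$.
\end{theorem}

From now on, we identify a channel with its \emph{Choi operator} $J$, and a list
of $m$ observables with a linear map $L\colon\Herm(E)\to\R^m$. Then $L$
identifies $\mathcal A$ among $\mathcal B$ if and only if $\ker L$ contains no
nonzero difference $J'-J$ with $J\in\mathcal A$ and $J'\in\mathcal B$.

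\begin{remark}
\label{rem:R}
Let $e_1,\dots,e_d$ be the standard basis of $\C^d$, and let
\begin{align*}
R\coloneqq\{K\in E:Ke_2=\dots=Ke_d=0\}
\end{align*}
be the space of matrices supported in the first column. For every channel we have
$\sum_i\|K_ie_1\|^2=1$. Since $\im J$ is spanned by the $K_i$, it is never
orthogonal to $R$.
\end{remark}

\begin{remark}
\label{rem:inertia}
Let $S\subseteq E$ be a subspace of dimension $q$, and let $Z\ge0$ on $S^\perp$.
Then $Z\ge0$ on $S^\perp+\ker Z$ as well. It follows that $n_-(Z)\le q$, and that
equality implies $\ker Z\subseteq S^\perp$, that is, $S\subseteq\im Z$.
\end{remark}

The dimension of a semialgebraic set always means its real dimension (see
\cite[2.8]{BCR98}). The following argument is standard.

\begin{lemma}
\label{le:generic}
Let $X$ be a finite-dimensional real vector space, and let $\Dm\subseteq X$ be a
semialgebraic set of dimension at most $m$ which is invariant under positive
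scalars. Then there exists a linear map $L\colon X\to\R^m$ which does not vanish
at any point of $\Dm\setminus\{0\}$.
\end{lemma}
\begin{proof}
Choose a Euclidean norm on $X$. The pairs $(L,Z)$ with $Z\in\Dm$, $\|Z\|=1$, and
$L(Z)=0$ form a semialgebraic set of dimension at most
$(m-1)+(\dim\Hom(X,\R^m)-m)$. Its projection to $\Hom(X,\R^m)$ cannot be
surjective.
\end{proof}

\section{Degeneration of the secant cone}
\label{sec:up}

In this section, we assume $q\ge2$ and prove the upper bound in
Theorem~\ref{th:main}. The case $q=1$ will follow from
Proposition~\ref{prop:unitary}.

Applying Lemma~\ref{le:generic} to the cone over all differences $J'-J$ gives the
upper bound in \eqref{eq:old}. We do better by first shrinking all columns of the
Kraus operators except the first one. This preserves the equation
$\tau(J'-J)=0$, and it moves all differences close to the much smaller cone
\begin{align*}
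\Dm\coloneqq{}&\{Z\in\Herm(E):\tau(Z)=0,\ \rk Z\le2q-1\}\\
&\cup\{Z\in\Herm(E):\tau(Z)=0,\ \rk Z=2q,\ R\cap\im Z\ne0\}.
\end{align*}
For $t\ge0$, we set $\Lambda_t\coloneqq\diag(1,t,\dots,t)$ and denote by $g_t$
the self-adjoint operator $K\mapsto K\Lambda_t$ on $E$. It is invertible for
$t>0$, the operator $g_0$ is the orthogonal projection onto $R$, and we have
\begin{align}
\label{eq:scale}
\tau(g_tZg_t)=\Lambda_t\,\tau(Z)\,\Lambda_t.
\end{align}

\begin{prop}
\label{prop:deg}
Let $L\colon\Herm(E)\to\R^m$ be a linear map with $\ker L\cap\Dm=\{0\}$. Then the
map $J\mapsto L(g_tJg_t)$ is injective on $\Cm_q$ for every sufficiently small
$t>0$.
\end{prop}
\begin{proof}
Assume the contrary. Then, along a sequence $t\to0$, there exist distinct
$J_t,J'_t\in\Cm_q$ such that the unit vectors
\begin{align*}
Z_t\coloneqq\frac{g_t(J'_t-J_t)g_t}{\|g_t(J'_t-J_t)g_t\|}
\end{align*}
lie in $\ker L$. We write $J_t=\sum_{i=1}^q\kb{K_{t,i}}{K_{t,i}}$ and choose a
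$q$-dimensional subspace $S_t\subseteq E$ containing all $g_tK_{t,i}$. Then
$Z_t\ge0$ on $S_t^\perp$. The $K_{t,i}$ are bounded because
$\sum_iK_{t,i}^*K_{t,i}=I$. After passing to a subsequence, we may therefore
assume $K_{t,i}\to K_i$, $S_t\to S$, and $Z_t\to Z$.

We have $Z\ne0$, $L(Z)=0$, $\rk Z\le2q$, and $\tau(Z)=0$ by \eqref{eq:scale}.
Since $Z\notin\Dm$, it follows that $\rk Z=2q$ and $R\cap\im Z=0$. The
inequalities $n_\pm(Z_t)\le q$ pass to the limit, hence $n_-(Z)=q$. As $Z\ge0$ on
$S^\perp$, Remark~\ref{rem:inertia} gives $S\subseteq\im Z$. But $S$ contains the
vectors $g_0K_i\in R$, and one of them is nonzero by Remark~\ref{rem:R}. This is
a contradiction.
\end{proof}

It remains to estimate the dimension of $\Dm$. A linear map to a space with a
Hermitian form is called \emph{isotropic} if the form vanishes on its image.

\begin{lemma}
\label{le:iso}
Let $F$ be a complex vector space of dimension $b$ with a Hermitian form of rank
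at least $2a$. Then the set of isotropic linear maps $\C^a\to F$ has dimension at
most $2ab-a^2$.
\end{lemma}
\begin{proof}
The component of a map in the radical of the form is unconstrained, so that we
may assume the form to be given by an invertible matrix $\Omega$, with $b\ge2a$.
A map of rank $r$ is given by its kernel, which depends on $2r(a-r)$ parameters,
and by an injective map $T\colon\C^r\to F$. The map
$T\mapsto T^*\Omega T\in\Herm(\C^r)$ is a submersion at every injective $T$,
because $T^*\Omega$ is surjective. The isotropic maps of rank $r$ hence form a
set of dimension at most
\begin{align*}
2r(a-r)+2rb-r^2=2r(a+b)-3r^2.
\end{align*}
Since $b\ge2a$, this expression is increasing for $0\le r\le a$.
\end{proof}

\begin{prop}
\label{prop:dim}
We have $\dim\Dm\le\mu_q(d)+4d-2$.
\end{prop}
\begin{proof}
We consider the nonzero $Z\in\Dm$ of a fixed rank $r$ and a fixed signature. They
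can be written as $Z=\sum_{i=1}^r\varepsilon_i\kb{K_i}{K_i}$ with fixed signs
$\varepsilon_i$ and linearly independent $K_i$. We equip $\C^r$ with the form
$\varepsilon\coloneqq\diag(\varepsilon_1,\dots,\varepsilon_r)$ and
$\C^r\otimes\C^d$ with the form $\varepsilon\otimes I$. The equation $\tau(Z)=0$
says that
\begin{align*}
T\colon\C^d\to\C^r\otimes\C^d,\qquad x\mapsto(K_1x,\dots,K_rx),
\end{align*}
is isotropic. In particular, we have $r\ge2$. The unitary group of $\varepsilon$
acts freely on the linearly independent tuples $(K_1,\dots,K_r)$ and does not
change $Z$. The fibres of $T\mapsto Z$ therefore have dimension at least $r^2$.

For $r\le2q-1$, Lemma~\ref{le:iso} shows that the operators $Z$ form a set of
dimension at most $2rN-N-r^2$. This is increasing in $r\le N$, and its value at
$r=2q-1$ is $\mu_q(d)$.

For $r=2q$, some nontrivial linear combination of the $K_i$ lies in $R$. This
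means that $T$ maps $e_2,\dots,e_d$ to $F\otimes\C^d$ for a hyperplane
$F\subseteq\C^{2q}$. The form on $F\otimes\C^d$ has rank at least
$(2q-2)d\ge2d$, so that Lemma~\ref{le:iso} applies with $a=d-1$ and
$b=(2q-1)d$. We add the parameters of $F$, of $Te_1$, and of
$(Te_2,\dots,Te_d)$, and we subtract $r^2$. The result is
\begin{equation*}
2(2q-1)+4qd+\big(2(d-1)(2q-1)d-(d-1)^2\big)-4q^2=\mu_q(d)+4d-2.\qedhere
\end{equation*}
\end{proof}

Lemma~\ref{le:generic} and Propositions~\ref{prop:deg} and \ref{prop:dim} now
give
\begin{align}
\label{eq:upper}
m_q(d)\le\mu_q(d)+4d-2\qquad\text{for }q\ge2.
\end{align}

\section{Odd maps}
\label{sec:low}

We turn to the lower bound in Theorem~\ref{th:main}. The obstruction is already
present near the identity channel. There, a channel in $\Cm_q$ is described by a
Hamiltonian and a positive operator of rank at most $q-1$, and we will see that
the contributions of these two parts add up.

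Let $s(j)$ be the sum of the binary digits of $j$. For $n\ge2k\ge2$, we set
\begin{align*}
\beta(n,k)\coloneqq\sum_{j=0}^{k-1}\big(s(n-k+j)-s(j)\big).
\end{align*}
Since $s(j)\le\log_2(j+1)$, we have $\beta(n,k)\le k\log_2n$. We need the
following theorem of Borsuk--Ulam type, whose proof is postponed to
Section~\ref{sec:p}.

\begin{theorem}
\label{th:odd}
Let $W$ be a real vector space of dimension $w$, let $V$ be a complex inner
product space of dimension $n\ge2k\ge2$, and set
\begin{align*}
Y\coloneqq W\times\{Z\in\Herm(V):n_+(Z)\le k,\ n_-(Z)\le k\}.
\end{align*}
If $f\colon Y\to\R^m$ is continuous and odd with $f^{-1}(0)=\{0\}$, then
\begin{align*}
m\ge w+4k(n-k)-2\beta(n,k)-1.
\end{align*}
\end{theorem}

\begin{remark}
For $w=0$, bounds of this shape are known for immersions of complex
Grassmannians (see \cite{Wal01}), and such bounds have been applied to state
tomography in \cite{HMW13,KVW15}. We have to allow the additional factor $W$, and
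we cannot assume that an injective list of observables defines an immersion.
\end{remark}

\begin{prop}
\label{prop:low}
For $q\ge2$, we have $m_q(d)\ge\mu_q(d)-2\beta(N-1,q-1)-1$.
\end{prop}
\begin{proof}
Let $L\colon\Herm(E)\to\R^m$ be linear and injective on $\Cm_q$. Let
$V\subseteq E$ be the space of traceless matrices, and let $W\subseteq V$ be the
real subspace of Hermitian ones. We have $w=n=N-1$, and we set
$k\coloneqq q-1$. Operators on $V$ are extended by zero to $E=V\oplus\C I$.

For small $H\in W$ and a small positive semidefinite $P\in\Herm(V)$ of rank at
most $k$, we define
\begin{align*}
K(H,P)\coloneqq e^{\ii H}(I-\tau(P))^{1/2},\qquad
J(H,P)\coloneqq\kb{K(H,P)}{K(H,P)}+P.
\end{align*}
Then $J(H,P)\in\Cm_q$ and $\tr K(H,P)\ne0$. Let $Z=Z_+-Z_-$ denote the
decomposition into positive and negative parts. On a small sphere around the
origin of $Y$, we obtain a continuous odd map
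\begin{align*}
f(H,Z)\coloneqq L\big(J(H,Z_+)\big)-L\big(J(-H,Z_-)\big).
\end{align*}

Assume $f(H,Z)=0$, so that $J(H,Z_+)=J(-H,Z_-)$. We write
$K\coloneqq K(H,Z_+)$ and $K'\coloneqq K(-H,Z_-)$. Applying both Choi operators
to $I\in E$ gives $\overline{\tr K}\,K=\overline{\tr K'}\,K'$. Taking traces, we
see that $K'=\zeta K$ with $|\zeta|=1$. It follows that $Z_+=Z_-$, hence $Z=0$,
and then $e^{-2\ii H}=\zeta I$. As $H$ is small and traceless, we obtain $H=0$.
Consequently, $f$ has no zero on the sphere.

We extend $f$ to a positively homogeneous map of degree one on $Y$ and apply
Theorem~\ref{th:odd}. The claim follows from
$(N-1)+4(q-1)(N-q)=\mu_q(d)$.
\end{proof}

Since $2\beta(N-1,q-1)+1\le4q\log_2d$, this proves the lower bound in
Theorem~\ref{th:main} for $q\ge2$. The set $\Cm_1$ is a manifold of dimension
$d^2-1=\mu_1(d)$, so that $m_1(d)\ge\mu_1(d)$ by invariance of domain.

\begin{example}
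We consider channels on four qubits with two Kraus operators, that is, $d=16$ and
$q=2$. The construction in \cite{GJ14} uses $2001$ observables, and
\eqref{eq:old} reads $764\le m_2(16)\le1529$. We have $\mu_2(16)=1271$ and
$\beta(255,1)=7$, so that Proposition~\ref{prop:low} and \eqref{eq:upper} give
$1256\le m_2(16)\le1333$.
\end{example}

\section{Proof of Theorem~\ref{th:odd}}
\label{sec:p}

We use Euler classes in $K$-theory, in the tradition of \cite{Ati62}. Let
$G\coloneqq\Z/2$. For a complex $G$-vector bundle $A$, we set
$\lambda(A)\coloneqq\sum_j(-1)^j[\bigwedge^jA]$. This class is multiplicative in
direct sums.

\begin{lemma}
\label{le:euler}
Let $A$ and $B$ be complex $G$-vector bundles over a compact $G$-space $X$. If
the pullback of $B$ to the sphere bundle $S(A)$ has an equivariant section
without zeros, then $\lambda(A)$ divides $\lambda(B)$ in $K_G(X)$.
\end{lemma}
\begin{proof}
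The Koszul complex of the section is exact, hence $\lambda(B)$ lies in the kernel
of $K_G(X)\to K_G(S(A))$. By the Thom isomorphism (see \cite[\S3]{Seg68}) and the
exact sequence of the disc bundle modulo $S(A)$, this kernel is the ideal
generated by $\lambda(A)$.
\end{proof}

We write $\Delta(x)\coloneqq\prod_{i<j}(x_j-x_i)$ for $x=(x_1,\dots,x_k)$, and we
denote the $2$-adic valuation by $\nu$.

\begin{lemma}
\label{le:det}
For $n\ge2k\ge2$, the determinant
\begin{align*}
\delta\coloneqq\det\left(\binom{-1/2}{n-1-i-j}\right)_{0\le i,j<k}
\end{align*}
is nonzero, and we have $\nu(\delta)=\beta(n,k)-2k(n-k)$.
\end{lemma}
\begin{proof}
Set $a\coloneqq n-2k+1$. After reversing the order of the rows and of the
columns, the entries are
\begin{align*}
\binom{-1/2}{a+i+j}=\frac{(-1)^{a+i+j}}{\pi}\int_0^1x^{a+i+j-1/2}(1-x)^{-1/2}\,dx.
\end{align*}
Expanding the determinant and symmetrizing, we obtain
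\begin{align*}
\pm\delta&=\frac1{\pi^kk!}\int_{[0,1]^k}\Delta(x)^2\prod_{i=1}^kx_i^{a-1/2}(1-x_i)^{-1/2}\,dx_i\\
&=\prod_{j=0}^{k-1}\frac{j!\,\Gamma(a+j+\frac12)\,\Gamma(j+\frac12)}{\pi\,(n-k+j)!},
\end{align*}
where the second equality is Selberg's integral \cite[Theorem~8.1.1]{AAR99} with
the parameters $(a+\frac12,\frac12,1)$. We have $\nu(j!)=j-s(j)$ and
$\nu(\Gamma(j+\frac12)/\sqrt\pi)=-j$. The $j$th factor therefore has valuation
\begin{align*}
s(n-k+j)-s(j)-(a+n-k+2j),
\end{align*}
and the sum over $j$ is $\beta(n,k)-2k(n-k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:odd}]
Replacing $W$ by $W\oplus\R$ and $f$ by $f\times\mathrm{id}_\R$ does not change
$m-w$. We may hence assume $W=\C^c$ with $w=2c$. We regard $\R^m$ as a subspace
of $\C^l$, where $l\coloneqq\lceil m/2\rceil$. It suffices to show
\begin{align}
\label{eq:goal}
l\ge c+2k(n-k)-\beta(n,k).
\end{align}

Let $X\coloneqq\mathbb P(V)^k$, with the trivial $G$-action. We denote by
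$\ell_1,\dots,\ell_k\subseteq V$ the tautological line bundles and by
$\pi_i\colon V\to\ell_i$ the orthogonal projections. We consider the bundles
\begin{align*}
A&\coloneqq\C^c\oplus\bigoplus_i\Hom(\ell_i,V),\\
B^-&\coloneqq\C^l\oplus\bigoplus_{i,j}\Hom(\ell_i,\ell_j),\qquad
B^+\coloneqq\bigoplus_{i<j}\Hom(\ell_i,\ell_j),
\end{align*}
where $G$ acts by $-1$ on $A$ and $B^-$ and trivially on $B^+$.

For a point $(H,\varphi_1,\dots,\varphi_k)$ of $S(A)$, we set
$T\coloneqq\sum_i\varphi_i\pi_i$. The quadratic form of $T+T^*$ vanishes on
$\ker T$, which has codimension at most $k$, hence $(H,T+T^*)\in Y$. We obtain an
equivariant section
\begin{align*}
\Big(f(H,T+T^*),\ (\pi_j\varphi_i)_{i,j},\ (\pi_j|_{\ell_i})_{i<j}\Big)
\end{align*}
of $B\coloneqq B^-\oplus B^+$ over $S(A)$. Assume that its last two components
vanish at some point. Then the lines $\ell_i$ are pairwise orthogonal, and $T$
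maps their span $S$ to $S^\perp$. It follows that $T^*$ vanishes on $S$ and that
$T+T^*$ restricts to $\varphi_i$ on $\ell_i$. Therefore $(H,T+T^*)\ne0$, and the
first component does not vanish. By Lemma~\ref{le:euler}, the class $\lambda(A)$
divides $\lambda(B)$.

With $h_i\coloneqq[\ell_i^*]$ and the sign character $\xi$, we have
\begin{align*}
K(X)=\Z[h_1,\dots,h_k]/\big((h_1-1)^n,\dots,(h_k-1)^n\big)
\end{align*}
and $K_G(X)=K(X)[\xi]/(\xi^2-1)$ (see \cite[\S2]{Seg68}). Substituting $\xi=-1$,
we see that
\begin{align*}
2^c\prod_i(1+h_i)^n\qquad\text{divides}\qquad
2^l\prod_{i,j}(1+h_ih_j^{-1})\prod_{i<j}(1-h_ih_j^{-1})
\end{align*}
in $K(X)$. The $h_i$ are units in the torsion-free ring $K(X)$, and the $1+h_i$
are units in $K(X)\otimes\Q$. Consequently, the element
\begin{align*}
y\coloneqq2^{l-c+k}\,h_2h_3^2\cdots h_k^{k-1}\,
\frac{\Delta(h_1^2,\dots,h_k^2)\prod_{i<j}(h_i+h_j)}{\prod_i(1+h_i)^n}
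\end{align*}
of $K(X)\otimes\Q$ lies in $K(X)$. In the expansion of $y$ in powers of the
$h_i-1$, the coefficient $y_0$ of $\prod_i(h_i-1)^{n-1}$ is thus an integer.

Averaging $y$ over the permutations of the $h_i$ does not change $y_0$. As the
fraction is antisymmetric, this replaces $h_2h_3^2\cdots h_k^{k-1}$ by
$\Delta(h)/k!$. With the local coordinates $v_i\coloneqq h_i^2-1$, we obtain
\begin{align*}
y_0&=\frac{2^{l-c+k}}{k!}\Res_{h=(1,\dots,1)}\Delta(h_1^2,\dots,h_k^2)^2\prod_i\frac{dh_i}{(h_i^2-1)^n}\\
&=\frac{2^{l-c}}{k!}\Res_{v=0}\Delta(v)^2\prod_i\frac{(1+v_i)^{-1/2}\,dv_i}{v_i^n}
=2^{l-c}\delta,
\end{align*}
where the last equality follows by expanding both factors $\Delta(v)$ as
determinants. Now $\nu(y_0)\ge0$ and Lemma~\ref{le:det} give \eqref{eq:goal}.
\end{proof}

\section{Identification among all channels}
\label{sec:all}

Let $\Sm_q$ be the set of $q$-dimensional subspaces of $E$ which contain the
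image of the Choi operator of some channel. It is compact because the set of
channels is compact. Therefore
\begin{align*}
\Tm_q\coloneqq\{Z\in\Herm(E):\tau(Z)=0,\ Z\ge0\text{ on }S^\perp\text{ for some }S\in\Sm_q\}
\end{align*}
is a closed cone. It contains $J'-J$ for every $J\in\Cm_q$ and every channel
$J'$.

\begin{remark}
\label{rem:stable}
If $\ker L\cap\Tm_q=\{0\}$, then $\|L(Z)\|$ has a positive minimum on the unit
sphere of $\Tm_q$, so that $L$ is stable for $\Cm_q$.
\end{remark}

We number the matrix units of $E$ from $0$ to $N-1$ in such a way that the first
$d$ of them span $R$, and we write $Z=(Z_{ij})$ in this basis. For
$0\le\sigma\le2N-2$, we set $k_\sigma\coloneqq q$ if $\sigma\le N+d-2$ and
$k_\sigma\coloneqq q-1$ otherwise. Let $L_0$ be the list of the functionals
\begin{align*}
Z\mapsto\sum_{i+j=\sigma}\big(\ii(i-j)\big)^r\,Z_{ij},\qquad
0\le\sigma\le2N-2,\quad0\le r<2k_\sigma,
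\end{align*}
where $0^0=1$. They are real on $\Herm(E)$, and their number is
\begin{align*}
2q(N+d-1)+(2q-2)(N-d)=(4q-2)d^2+2d-2q.
\end{align*}
Measuring along antidiagonals is a device from \cite{HMW13,CDJ13}. Here, the
second half of the antidiagonals needs fewer functionals because of
Remark~\ref{rem:R}. Moreover, we allow $\ker L_0$ to meet $\Tm_q$, as long as it
does so on one side only.

\begin{lemma}
\label{le:lex}
Let $0\ne Z\in\ker L_0\cap\Tm_q$, and let $\sigma$ be the least value of $i+j$
with $Z_{ij}\ne0$. Then $\sigma$ is even and $Z_{\sigma/2,\sigma/2}>0$.
\end{lemma}
\begin{proof}
Let $Z\ge0$ on $S^\perp$ with $S\in\Sm_q$. If $\sigma>N+d-2$, then
$R\subseteq\ker Z$, while $R\not\subseteq S^\perp$ by Remark~\ref{rem:R}. In both
ranges of $\sigma$, Remark~\ref{rem:inertia} therefore gives
$n_-(Z)\le k_\sigma$.

Let $\mathcal I\coloneqq\{i:Z_{i,\sigma-i}\ne0\}$. The numbers $\ii(2i-\sigma)$
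are pairwise distinct, so that $L_0(Z)=0$ and the Vandermonde determinant imply
$|\mathcal I|\ge2k_\sigma+1$. The set $\mathcal I$ is invariant under
$i\mapsto\sigma-i$. The principal submatrix of $Z$ indexed by $\mathcal I$ has
nonzero entries on its antidiagonal and zeros above it. It stays invertible when
we scale the entries below the antidiagonal to zero, hence it has the signature
of its antidiagonal part. Every pair $\{i,\sigma-i\}\subseteq\mathcal I$ with
$2i\ne\sigma$ thus contributes a negative eigenvalue, and so does a negative
entry $Z_{\sigma/2,\sigma/2}$. Since $n_-(Z)\le k_\sigma$, we must have
$|\mathcal I|=2k_\sigma+1$ and a positive middle entry.
\end{proof}

\begin{prop}
\label{prop:all}
There exists a functional $g$ on $\Herm(E)$ such that the list $L=(L_0,g)$
satisfies $\ker L\cap\Tm_q=\{0\}$.
\end{prop}
\begin{proof}
The set $\mathcal P$ of unit vectors in $\ker L_0\cap\Tm_q$ is compact. Consider
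a combination of finitely many elements of $\mathcal P$ with positive
coefficients, and let $\sigma$ be the least of the numbers associated to them by
Lemma~\ref{le:lex}. Their entries at $(\sigma/2,\sigma/2)$ are nonnegative, and
at least one is positive. It follows that the compact convex hull of
$\mathcal P$ does not contain $0$, so that some functional $g$ is positive on
$\mathcal P$.
\end{proof}

This proves the first statement of Theorem~\ref{th:all}. For $q=1$, we use a
different list. Let $D$ be a real traceless diagonal matrix with pairwise
distinct diagonal entries, and let
$F\coloneqq\sum_{j\ge2}(e_je_1^*+e_1e_j^*)$. The traceless Hermitian $d\times d$
matrices of rank at most $2$ are the multiples of the differences of two
orthogonal rank one projections, and they form a cone of dimension $4d-5$. By
Lemma~\ref{le:generic}, there is a linear map
$\ell\colon\Herm(\C^d)\to\R^{4d-5}$ which vanishes at no nonzero point of this
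cone. An explicit one is given in \cite{HMW13}.

\begin{prop}
\label{prop:unitary}
Let $L(Z)$ consist of the traceless part of $Z^\dagger(D)$, the number
$\tr Z^\dagger(D^2)$, and the vector $\ell(Z^\dagger(F))$. Then $L$ is a list of
$d^2+4d-5$ observables with $\ker L\cap\Tm_1=\{0\}$.
\end{prop}
\begin{proof}
Let $Z\in\ker L\cap\Tm_1$. There is a unitary matrix $U$ with $Z\ge0$ on
$U^\perp$. Splitting off the compression of $Z$ to $U^\perp$, we may write
\begin{align*}
Z=\kb U{BU}+\kb{BU}U+\sum_i\kb{A_iU}{A_iU}
\end{align*}
with $B,A_i\in M_d$. Then $Z^\dagger(X)=U^*\Theta(X)U$, where
\begin{align*}
\Theta(X)\coloneqq B^*X+XB+\sum_iA_i^*XA_i,\qquad\Theta(I)=0.
\end{align*}
Expanding the products gives Lindblad's identity (see \cite{Lin76})
\begin{align*}
\Theta(D^2)-\Theta(D)D-D\Theta(D)+D\Theta(I)D=\sum_i[D,A_i]^*[D,A_i].
\end{align*}
We have $\tr\Theta(D^2)=0$, the matrix $\Theta(D)$ is scalar, and $\tr D=0$. The
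left-hand side is therefore traceless, so that every $A_i$ commutes with $D$ and
is diagonal. It follows that $\Theta(D)=\Theta(D)-\Theta(I)D=[D,B]$. This matrix
is scalar and traceless, hence $B$ is diagonal as well.

Write $B=\diag(b_j)$ and $A_i=\diag(a_{ij})$. Then
$\Theta(e_je_k^*)=\gamma_{jk}e_je_k^*$ with
\begin{align*}
\gamma_{jk}=\overline{b_j}+b_k+\sum_i\overline{a_{ij}}\,a_{ik},\qquad\gamma_{jj}=0.
\end{align*}
We obtain $\Theta(F)=ue_1^*+e_1u^*$ with $u\coloneqq\sum_{j\ge2}\gamma_{j1}e_j$.
Hence $Z^\dagger(F)$ is traceless of rank at most $2$, and the choice of $\ell$
implies $\gamma_{j1}=0$ for every $j$. Now
\begin{align*}
0=\gamma_{jj}+\gamma_{11}-\gamma_{j1}-\overline{\gamma_{j1}}=\sum_i|a_{ij}-a_{i1}|^2
\end{align*}
shows that the $A_i$ are scalar, and then
$0=\gamma_{j1}-\gamma_{11}=\overline{b_j}-\overline{b_1}$ shows that $B$ is
scalar. We conclude that $\Theta(X)=\Theta(I)X=0$ for all $X$, that is, $Z=0$.
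\end{proof}

Together with Remark~\ref{rem:stable}, this completes the proof of
Theorem~\ref{th:all}. Since $d^2+4d-5\le\mu_1(d)+4d$, it also gives the remaining
case of Theorem~\ref{th:main}. Corollary~\ref{cor} follows from the two theorems.

\begin{remark}[Reconstruction]
For the lists in Theorem~\ref{th:all}, a channel $J\in\Cm_q$ is the only solution
$J'$ of the semidefinite feasibility problem $J'\ge0$, $\tau(J')=I$,
$L(J')=L(J)$. Our arguments give no estimate for the stability constant $C$ in
terms of $d$ and $q$.
\end{remark}

\end{document}
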